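\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hspace*{\fill}\rule{2mm}{2.5mm}\par\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\NNN}{\mathcal{N}}
\newcommand{\UUU}{\mathcal{U}}
\newcommand{\wtU}{{\widetilde{U}}}
\newcommand{\dv}[2]{\{#1\,|\,#2\}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Round}{Round}

\begin{document}

\title{Isotropy groups and the finite type property\\ of limit dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ha\"issinsky and Pilgrim proved that the limit dynamical system of a selfsimilar, contracting, recurrent group action is of finite type, and hence coarse expanding conformal, in a visual metric. We give a short proof. All iterated preimages of a small neighborhood of a point are parametrized by a single set, on which a finite subgroup of the nucleus acts. The orbits of this subgroup on words give the connected components of the preimages, and the stabilizers determine their shapes.
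\end{abstract}

\tableofcontents

\section{Introduction}

Let $f$ be a subhyperbolic rational map, and let $B$ be a small disk about a point of its Julia set. The components of the sets $f^{-n}(B)$ are all quotients of one uniformizing disk by subgroups of one finite rotation group. By Koebe's theorem, the subgroup determines the component up to scaling and bounded distortion. Thus the iterates of $f$ over $B$ follow finitely many models.

Ha\"issinsky and Pilgrim \cite{HP} say that a dynamical system with this last property is of {\em metric finite type}. They show that such systems are {\em coarse expanding conformal} (cxc) in the sense of \cite{HPcxc}. Their main theorem \cite[Thm 6.15]{HP} concerns a finitely generated group with a faithful, selfsimilar, contracting, recurrent action. Nekrashevych \cite{N} attaches to such an action a Gromov hyperbolic graph $\Sigma$ and a self-map $f$ of $\partial\Sigma$. The theorem states that, in a visual metric, $f$ is of metric finite type and cxc, with charts that magnify the sets of level $n$ by $\lambda^n$, up to a bounded factor, for some $\lambda>1$.

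The proof in \cite{HP}, which is the only one we know of, imitates the theory of cone types in hyperbolic groups. It introduces shadows, umbrae and hulls in $\Sigma$, classifies the maps between them up to isometry, bounds the degrees of these maps, and transfers the outcome to the boundary. Two further arguments show that $f$ is a branched covering \cite[Thm 6.13]{HP} and that finite type implies cxc \cite[Thm 2.8]{HP}.

Here we prove the whole statement (Theorem \ref{thm:main}) by reproducing the picture of the first paragraph.

\head{One finite group.} To a point of $\partial\Sigma$ we attach a finite group $K$ and a set $W$ which plays the role of the uniformizing disk. Each word $v$ of length $n$ gives a map from $W$ onto a piece $B_v$ of $f^{-n}(B)$, where $B$ is a neighborhood of the point. A two-line computation (Lemma \ref{lemma:key}) implies that two pieces of the same level coincide if their words lie in one $K$-orbit and are well separated otherwise. It also implies that the shape of $B_v$ depends only on the stabilizer of $v$ in $K$. The branched covering property, the models and the cxc axioms are all read off from this description.

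The argument yields slightly more than the original one. The degrees of the models are at most the cardinality of the nucleus, and the cxc axioms hold from level zero on, with linear distortion functions. Apart from standard facts on Gromov boundaries, we quote only the hyperbolicity of $\Sigma$, which is needed to state the theorem. The results of \cite{HP} on isometry types of subsets of $\Sigma$ are bypassed, and we do not recover them.

\head{Sources.} The idea of local uniformization is Nekrashevych's. He presents $\partial\Sigma$ as an orbispace, the quotient of a {\em limit $G$-space} by a proper action, and $f$ as a covering of orbispaces \cite[\S 4.6]{N}; see also \cite{BHN}, and \cite{MNZ,N26} for recent accounts. In that language $K$ is an isotropy group, and our maps $W\to B_v$ come from tensoring with $v$. We do not need to construct the $G$-space. Our contribution is the metric control of these maps, uniformly in $v$, and its use in place of cone types. From \cite{HP} we take the divergence product and the idea of building charts by changing the ends of words. The lemmas of \S 3 are essentially known, and we prove them for completeness.

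\head{Organization.} The dynamical definitions are collected in \S 2, and the background on selfsimilar groups in \S 3. The pieces $B_v$ are described in \S 4, and the theorem is deduced in \S 5.

\section{Definitions}

This section recalls notions from \cite{HPcxc,HP}, in the generality that we need. Distances are written $|y-z|$. The notation $a\asymp b$ means that $b/C\le a\le Cb$ for a uniform constant $C$.

\subsection{Finite branched coverings}

Let $f:Y\to Z$ be a continuous map of locally compact Hausdorff spaces. Its {\em degree} $\deg f$ is the supremum of the cardinalities of its fibers. The {\em local degree} $\deg(f;y)$ is the infimum of $\deg(f|N)$ over the neighborhoods $N$ of $y$. A map of finite degree is a {\em finite branched covering} (fbc) if:
\begin{itemize}
\item[(i)] the local degrees in each fiber add up to $\deg f$;
\item[(ii)] for each $y\in Y$ there are compact neighborhoods $N$ of $y$ and $N'$ of $f(y)$ such that, for all $z\in N'$, the local degrees in $N\cap f^{-1}(z)$ add up to $\deg(f;y)$.
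\end{itemize}

\subsection{Cxc systems and finite type}

Let $Z$ be a compact, connected, locally connected metric space, $f:Z\to Z$ an fbc of degree at least $2$, and $\UUU_0$ a finite cover of $Z$ by proper connected open subsets. The components of the sets $f^{-n}(U)$, $U\in\UUU_0$, form a cover $\UUU_n$. As in \cite{HP}, an element of $\UUU_n$ comes with its {\em level} $n$. An {\em iterate} is a restriction $f^k:\wtU\to U$ with $\wtU\in\UUU_{n+k}$ and $U=f^k(\wtU)\in\UUU_n$. The {\em roundness} of $U$ about $y\in U$ is
\[ \Round(U,y)=\max\left\{1,\ \frac{\sup_{z\in U}|y-z|}{\dist(y,Z\setminus U)}\right\}.\]

\begin{defn}[Cxc]
The map $f$ is {\em cxc} with respect to $\UUU_0$ if the following hold.
\begin{description}
\item[{[Expans]}] The mesh of $\UUU_n$ tends to zero.
\item[{[Irred]}] Each nonempty open set is mapped onto $Z$ by some $f^n$.
\item[{[Deg]}] The iterates have bounded degree.
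\item[{[Round]}] There is an increasing embedding $\rho:[1,\infty)\to[1,\infty)$ such that, for every iterate $f^k:\wtU\to U$ and $y\in\wtU$, each of $\Round(\wtU,y)$ and $\Round(U,f^k(y))$ is less than $\rho$ of the other.
\item[{[Diam]}] There is a homeomorphism $\theta$ of $[0,\infty)$ such that, for all iterates $f^k:\wtU\to U$ and $f^k:\wtU'\to U'$ with $\wtU'\subset\wtU$, each of $\diam\wtU'/\diam\wtU$ and $\diam U'/\diam U$ is less than $\theta$ of the other.
\end{description}
\end{defn}

A {\em $(C,\kappa)$-quasisimilarity} is a bijection of metric spaces which multiplies each distance by a factor between $\kappa/C$ and $C\kappa$.

\begin{defn}[Metric finite type]
The map $f$ is of {\em metric finite type} with respect to $\UUU_0$ if it satisfies {\rm [Expans]} and {\rm [Irred]}, and there exist
\begin{itemize}
\item a finite set $\MMM$ of fbc's, the {\em model maps}, between connected, locally compact metric spaces of diameter $1$, the {\em model sets};
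\item a constant $C$ and, for all $n$ and $U\in\UUU_n$, a $(C,\kappa_U)$-quasisimilarity $\psi_U$ from $U$ onto a model set,
\end{itemize}
such that every model set is the image of some $\psi_U$, and $\psi_U\circ f^k\circ\psi_{\wtU}^{-1}\in\MMM$ for every iterate $f^k:\wtU\to U$.
\end{defn}

\section{Selfsimilar groups}

In this section, we fix the setting and express the visual metric in terms of the group.

\subsection{Actions and their limit spaces}

Let $X$ be an alphabet of $d\ge2$ letters, $X^n$ the set of words $v$ of length $|v|=n$, and $X^*=\bigcup_{n\ge0}X^n$. Let a finitely generated group $G$ act faithfully on $X^*$, on the right and preserving lengths. We make three standing assumptions.
\begin{itemize}
\item The action is {\em selfsimilar}: for $g\in G$ and $u\in X^*$ there is a {\em restriction} $g|_u\in G$ with $(uv)^g=u^gv^{g|_u}$ for all $v$. Then
\[ g|_{uv}=(g|_u)|_v,\qquad (gh)|_u=g|_u\,h|_{u^g},\qquad g^{-1}|_{u^g}=(g|_u)^{-1}.\]
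\item It is {\em contracting}: there is a finite set $\NNN\subset G$ such that each $g\in G$ has $g|_u\in\NNN$ for all sufficiently long $u$. We take $\NNN$ to be the smallest such set, the {\em nucleus}.
\item It is {\em recurrent}: it is transitive on $X$, and $g\mapsto g|_x$ maps the stabilizer of each letter $x$ onto $G$. Equivalently, for all $x,y\in X$ and $g\in G$, some $h\in G$ has $x^h=y$ and $h|_x=g$. (This implies transitivity on every $X^n$.)
\end{itemize}
As in \cite{HP}, let $S$ be a finite symmetric generating set which contains $\NNN$ and all restrictions of its own elements. In particular $1\in S$. We write $S^k$ for the set of products of $k$ elements of $S$. By contraction, we may fix an integer $c$ such that
\[ g|_u\in\NNN\qquad\text{whenever } g\in S^3 \text{ and } |u|\ge c.\]

The {\em selfsimilarity complex} $\Sigma$ is the graph on $X^*$ with unit edges from $v$ to $xv$ for $x\in X$, and from $v$ to $v^s$ for $s\in S$. It is based at the empty word $\emptyset$.

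\begin{thm}[{Nekrashevych \cite[Thm 3.8.6]{N}}]
The graph $\Sigma$ is Gromov hyperbolic.
\end{thm}

Put $J=\partial\Sigma$. We fix any {\em visual metric} on $J$, that is, a metric with $|\xi-\zeta|\asymp\lambda^{-(\xi|\zeta)}$, where $\lambda>1$ and $(\cdot|\cdot)$ is the Gromov product. Such metrics exist for all $\lambda$ close to $1$ \cite[Ch.~7]{GH}.

Let $\Omega$ be the compact space of left-infinite words $\alpha=\ldots x_2x_1$, and write $\alpha_n=x_n\ldots x_1$. The geodesic rays from $\emptyset$ are the sequences $(\alpha_n)_{n\ge0}$, so every point of $J$ is the endpoint $[\alpha]$ of one of them. The {\em limit dynamical system}, denoted $\partial F$ in \cite{HP}, is
\[ f:J\to J,\qquad f([\alpha x])=[\alpha]\qquad(\alpha\in\Omega,\ x\in X).\]

\subsection{Transitions}

For $\alpha,\beta\in\Omega$ and $n\ge0$, define the set of {\em transitions}
\[ T_n(\alpha,\beta)=\{\,s|_{\alpha_n}\ :\ s\in S,\ (\alpha_n)^s=\beta_n\,\}\subset S.\]

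\begin{lemma}[Transitions compose]
\label{lemma:compose}
For all $\alpha,\beta,\gamma,\gamma'\in\Omega$ and $n\ge0$:
\begin{enumerate}
\item $1\in T_n(\alpha,\alpha)$, \ $T_n(\beta,\alpha)=T_n(\alpha,\beta)^{-1}$, \ and \ $T_{n+1}(\alpha,\beta)\subset T_n(\alpha,\beta)$;
\item $T_{n+c}(\alpha,\gamma)\,T_{n+c}(\gamma,\gamma')\,T_{n+c}(\gamma',\beta)\subset T_n(\alpha,\beta)$.
\end{enumerate}
\end{lemma}

\pf Only the two inclusions need an argument. If $g$ sends $\alpha_{n+k}=u\alpha_n$ to $\beta_{n+k}$, then $g|_u$ sends $\alpha_n$ to $\beta_n$, and $(g|_u)|_{\alpha_n}=g|_{\alpha_{n+k}}$. So $g|_{\alpha_{n+k}}\in T_n(\alpha,\beta)$ as soon as $g|_u\in S$. For (1), take $k=1$ and $g\in S$. For (2), take $k=c$ and let $g$ be the product of the three generators that define the three transitions.
\qed

The finite sets $T_n(\alpha,\beta)$ decrease, so they are eventually equal to their intersection $T_\infty(\alpha,\beta)$. The {\em divergence product} is
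\[ \dv{\alpha}{\beta}=\sup\{n: T_n(\alpha,\beta)\text{ is nonempty}\}\in\{0,1,\ldots,\infty\}.\]
Since $(\alpha_jv)^s=(\alpha_j)^s\,v^{s|_{\alpha_j}}$, for $v,w\in X^n$ and $0\le j\le\infty$ we have
\begin{equation}
\label{eqn:append}
\dv{\alpha v}{\beta w}\ge n+j\quad\Longleftrightarrow\quad v^t=w\ \text{ for some } t\in T_j(\alpha,\beta).
\end{equation}

The next comparison is standard; cf.\ \cite[\S 6.1]{HP} and \cite[\S 3]{MNZ}.

\begin{lemma}[Divergence measures distance]
\label{lemma:metric}
There is $A\ge1$ such that, for all $\alpha,\beta\in\Omega$,
\[ A^{-1}\lambda^{-\dv{\alpha}{\beta}}\le\big|[\alpha]-[\beta]\big|\le A\lambda^{-\dv{\alpha}{\beta}}.\]
\end{lemma}

\pf The products $(\alpha_i|\beta_i)$ increase to a limit $P\le\infty$, which equals $([\alpha]\,|\,[\beta])$ up to a uniformly bounded error \cite[Ch.~7]{GH}. If $n\le\dv{\alpha}{\beta}$, then $\alpha_n$ and $\beta_n$ are at distance at most $1$, so $P\ge n-1/2$.

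Conversely, let $n<P$. Since triangles are thin, $\alpha_n$ and $\beta_n$ are joined by a path of length at most $D$, an integer depending only on $\Sigma$. Choose $c'$ so that the restrictions of elements of $S^D$ to words of length $c'$ lie in $S$. We claim that $\dv{\alpha}{\beta}\ge n-D-c'$, and may assume that this number is positive. Replace each vertex of the path by its last $n-D$ letters. As $S$ is closed under restriction, consecutive words now differ by an element of $S$. So an element of $S^D$ sends $\alpha_{n-D}$ to $\beta_{n-D}$, and its restriction to the first $c'$ letters proves the claim.
\qed

In particular $\alpha\mapsto[\alpha]$ is continuous, $J$ is compact, and $[\alpha]=[\beta]$ if and only if $T_\infty(\alpha,\beta)$ is nonempty.

\subsection{First properties of the limit dynamical system}

If $t\in T_\infty(\alpha,\beta)$, then $[\alpha v]=[\beta v^t]$ for all $v$, by (\ref{eqn:append}). Hence, up to order, the list $([\alpha v])_{v\in X^n}$ depends only on the point $\eta=[\alpha]$. We call it the {\em $n$th preimage list} of $\eta$. Its $d^n$ entries are the points of $f^{-n}(\eta)$, possibly repeated. We call $\eta$ {\em generic} if none of its preimage lists has a repetition.

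\begin{lemma}[Distance to a fiber]
\label{lemma:fiber}
For all $\zeta,\eta\in J$ and $n\ge0$,
\[ \dist(\zeta,f^{-n}(\eta))\asymp\lambda^{-n}|f^n(\zeta)-\eta|.\]
Consequently $f$ is continuous and open, and satisfies {\rm [Irred]}.
\end{lemma}

\pf Write $\zeta=[\alpha v]$ with $|v|=n$, and $\eta=[\beta]$. By (\ref{eqn:append}), $\max_{w\in X^n}\dv{\alpha v}{\beta w}=n+\dv{\alpha}{\beta}$. Lemma \ref{lemma:metric} gives the estimate, with constant $A^2$. Thus the image under $f^n$ of the open ball of radius $r$ about $\zeta$ lies between the open balls of radii $A^{\pm2}\lambda^nr$ about $f^n(\zeta)$. This gives the remaining assertions.
\qed

The extremal choice in the next proof is a variant of one in \cite[Lemma 6.14]{HP}.

\begin{lemma}[Generic points]
\label{lemma:generic}
The generic points are dense in $J$.
\end{lemma}

\pf Let $u$ be a word fixed by as few elements of $S$ as possible. An element that fixes a word beginning with $u$ also fixes $u$. So, by minimality, each $s\in S$ that fixes $u$ fixes all words beginning with $u$. If $[\alpha uwv]=[\alpha uwv']$ with $|v|=|v'|$, then some $s\in S$ sends $uwv$ to $uwv'$. It fixes $u$, so $v=v'$. Hence all points $[\alpha uw]$, with $\alpha\in\Omega$ and $w\in X^*$, are generic, and these points are dense.
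\qed

In particular $J$ is not a single point. Recurrence is used only in the following lemma, which is due to Nekrashevych \cite[Thm 3.6.3]{N}.

\begin{lemma}[Connectivity]
\label{lemma:connected}
The space $J$ is connected and locally connected.
\end{lemma}

\pf It suffices to join $[\alpha]$ to $[\beta]$ by a path of diameter $O(\lambda^{-n})$ whenever $\dv{\alpha}{\beta}\ge n$. By recurrence, there is $L\ge2$ such that, for all $x,y\in X$ and $s\in S$, some $h\in S^L$ has $x^h=y$ and $h|_x=s$. One such $h$ sends $\alpha_{n+1}$ to $\beta_{n+1}$. So $\alpha$ and $\beta$ are linked in $\Omega$ by a chain of $L$ steps, each with divergence product at least $n+1$. Subdivide each step in the same way, and repeat. This defines a map from the $L$-adic rationals of $[0,1]$ to $J$. Its oscillation on an $L$-adic interval of length $L^{-j}$ is at most $2LA\sum_{i>j}\lambda^{-n-i}$, so it extends to the required path.
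\qed

\section{A finiteness principle}
\label{secn:local}

In this section, we describe at once all iterated preimages of a small neighborhood of a point. Fix $\omega\in\Omega$, and put
\[ \xi=[\omega],\qquad K=T_\infty(\omega,\omega).\]
By Lemma \ref{lemma:compose}, $K$ is a group, and $K\subset T_c(\omega,\omega)\subset\NNN$. We write $v^K$ and $K_v$ for the orbit and the stabilizer of a word $v$. Choose $m\ge c$ with
\[ T_{m-c}(\omega,\omega)=K;\]
every sufficiently large $m$ will do. For $v\in X^*$, define
\[ W=\{(\alpha,g)\in\Omega\times G:\ g\in K\,T_{m+c}(\omega,\alpha)\},\qquad \pi_v:W\to J,\quad \pi_v(\alpha,g)=[\alpha\, v^g],\]
and set $B_v=\pi_v(W)$ and $\xi_v=\pi_v(\omega,1)=[\omega v]$.

The set $W$ is a finite union of cylinders of $\Omega$, each paired with a group element, so every $B_v$ is compact. By Lemma \ref{lemma:metric}, the set
\[ B:=B_\emptyset=\{[\alpha]:\dv{\omega}{\alpha}\ge m+c\}\]
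is a neighborhood of $\xi$. The group $K$ acts on $W$ by $a(\alpha,g)=(\alpha,ag)$. For $p\in W$ and $a\in K$, the definitions give:
\begin{gather}
\pi_{v^a}(p)=\pi_v(ap); \label{eqn:equivariant}\\
(\pi_{vw}(p))_{w\in X^k}\ \text{ is the $k$th preimage list of }\ \pi_v(p). \label{eqn:list}
\end{gather}
In particular $f^{|w|}\circ\pi_{vw}=\pi_v$ and $f^{-n}(B)=\bigcup_{v\in X^n}B_v$.

\begin{lemma}[Transitions near $\xi$ come from $K$]
\label{lemma:key}
If $(\alpha,g),(\beta,h)\in W$, then
\[ 1\in g\,T_m(\alpha,\beta)\,h^{-1}\subset K.\]
\end{lemma}

\pf We apply Lemma \ref{lemma:compose} twice:
\begin{gather*}
g^{-1}h\ \in\ T_{m+c}(\alpha,\omega)\,K\,T_{m+c}(\omega,\beta)\ \subset\ T_m(\alpha,\beta),\\
g\,T_m(\alpha,\beta)\,h^{-1}\ \subset\ K\,T_m(\omega,\alpha)\,T_m(\alpha,\beta)\,T_m(\beta,\omega)\,K\ \subset\ K\,T_{m-c}(\omega,\omega)\,K=K.
\end{gather*}
\qed

\begin{thm}[Orbits give pieces, stabilizers give shapes]
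\label{thm:local}
Let $v\in X^n$.
\begin{enumerate}
\item If $w\in v^K$, then $B_w=B_v$ and $\xi_w=\xi_v$. If $w\in X^n\setminus v^K$, then $\dist(B_v,B_w)\ge A^{-1}\lambda^{-n-m}$.
\item The set $B_v$ is a neighborhood of $\xi_v$, of diameter at most $A\lambda^{-n-m}$.
\item If $w$ is a word of any length with $K_w=K_v$, then $\pi_v(p)\mapsto\pi_w(p)$ is a well-defined $(A^2,\lambda^{|v|-|w|})$-quasisimilarity $\phi_{v,w}:B_v\to B_w$.
\end{enumerate}
\end{thm}

\pf Let $p=(\alpha,g)$ and $q=(\beta,h)$ lie in $W$. For $j\ge m$, put $E_j=g\,T_j(\alpha,\beta)\,h^{-1}$. These sets do not depend on $v$. By Lemma \ref{lemma:key}, they lie in $K$, and $1\in E_m$. By (\ref{eqn:append}), for $w\in X^n$,
\begin{equation}
\label{eqn:E}
\dv{\alpha v^g}{\beta w^h}\ge n+j\quad\Longleftrightarrow\quad v^a=w\ \text{ for some } a\in E_j.
\end{equation}

{\bf 1.} If $w\in v^K$, then $B_w=B_v$ by (\ref{eqn:equivariant}), and $\xi_w=\xi_v$ by (\ref{eqn:append}) with $j=\infty$. Otherwise the product in (\ref{eqn:E}) is less than $n+m$, so $|\pi_v(p)-\pi_w(q)|\ge A^{-1}\lambda^{-n-m}$.

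{\bf 2.} By (1), $B_v$ is relatively open in $f^{-n}(B)$, which is a neighborhood of $\xi_v$. Taking $w=v$ in (\ref{eqn:E}), we get
\[ \dv{\alpha v^g}{\beta v^h}=|v|+e,\qquad\text{where}\quad e=\sup\{j\ge m: E_j\text{ meets }K_v\}\ge m.\]
The diameter bound follows.

{\bf 3.} The number $e$ depends only on $p$, $q$ and $K_v$. Hence $\lambda^{|v|}|\pi_v(p)-\pi_v(q)|$ and $\lambda^{|w|}|\pi_w(p)-\pi_w(q)|$ both lie between $A^{-1}\lambda^{-e}$ and $A\lambda^{-e}$. They vanish together, so $\phi_{v,w}$ is well defined and bijective. When they do not vanish, their ratio lies between $A^{-2}$ and $A^2$.
\qed

\head{Example.} Let $X=\{0,1\}$, and let $G$ be the infinite dihedral group generated by the involutions $a$ and $b$, where $a$ changes the first letter, $(0w)^b=0w^a$ and $(1w)^b=1w^b$. Then $f$ is conjugate to the tent map of an interval. The word $\omega=\ldots111$ represents the fixed endpoint, and $K=\{1,b\}$. The words $1\ldots11$ and $1\ldots10$ have stabilizer $K$, and give the pieces at the two ends. All other words have trivial stabilizer, and give interior pieces, which are folded onto $B$.

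\section{The limit dynamical system is of finite type}

In this section, we draw the consequences of Theorem \ref{thm:local}. We keep the notation of \S\ref{secn:local}.

\subsection{Branched coverings}

\begin{prop}[Local degree is multiplicity]
\label{prop:fbc}
The map $f^n$ is an fbc of degree $d^n$, and the neighborhoods in {\rm (ii)} may be taken arbitrarily small. Its local degree at $\zeta$ is the number $\mu(\zeta)$ of occurrences of $\zeta$ in the $n$th preimage list of $f^n(\zeta)$.
\end{prop}

\pf Write $\zeta=[\omega v]$ with $|v|=n$, and apply \S\ref{secn:local} to $\omega$, so that $\zeta=\xi_v$. By (\ref{eqn:list}) and Theorem \ref{thm:local}(1), we have $\mu(\zeta)=\#v^K$, and the $n$th preimage list of every point of $B$ has exactly $\#v^K$ entries in $B_v$. Since $B$ contains a generic point, $\deg(f^n|B_v)=\mu(\zeta)$. As $m\to\infty$, the sets $B_v$ and $B$ form neighborhood bases at $\zeta$ and $f^n(\zeta)$. So $\deg(f^n;\zeta)=\mu(\zeta)$, for every $\zeta\in J$. The count just made is now condition (ii), with $N=B_v$ and $N'=B$. Condition (i) holds because every list has $d^n$ entries, and these are distinct over a generic point.
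\qed

Let $U\subset B$ be a connected open neighborhood of $\xi$, and put
\[ U_v=B_v\cap f^{-|v|}(U)=\pi_v(\pi_\emptyset^{-1}(U)).\]

\begin{prop}[Pieces are components]
\label{prop:components}
The sets $U_v$, $v\in X^n$, are the components of $f^{-n}(U)$. For $w\in X^k$, the map $f^k:(U_{vw},\xi_{vw})\to(U_v,\xi_v)$ is an fbc of degree $[K_v:K_{vw}]$.
\end{prop}

\pf By Theorem \ref{thm:local}(1), the distinct sets $U_v$ partition $f^{-n}(U)$ into relatively open and closed subsets, and $\xi_v$ is the only point of $f^{-n}(\xi)$ in $U_v$. The map $f^n:f^{-n}(U)\to U$ is open, and it is closed because $J$ is compact. So every nonempty open and closed subset of $U_v$ maps onto $U$, and therefore contains $\xi_v$. Hence $U_v$ is connected.

Let $\pi_v(p)\in U_v$. An entry $\pi_{vw'}(p)$ of its $k$th preimage list lies in $U_{vw}$ exactly when $vw'\in(vw)^K$, that is, when $vw'$ is in the $K_v$-orbit of $vw$. There are $[K_v:K_{vw}]$ such entries, and they are distinct over generic points. Since $U_{vw}$ and $U_v$ are open in $J$, conditions (i) and (ii) follow from Proposition \ref{prop:fbc}.
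\qed

\subsection{Charts, models and distortion}

\begin{thm}[Ha\"issinsky--Pilgrim]
\label{thm:main}
Let a finitely generated group have a faithful, selfsimilar, contracting, recurrent action on $X^*$, and give $J=\partial\Sigma$ a visual metric with parameter $\lambda>1$. Then $f:J\to J$ is an fbc of degree $\#X$. There is a finite cover $\UUU_0$ by connected open sets with respect to which $f$ is both of metric finite type and cxc.

More precisely, the elements of the covers $\UUU_n$ and the model sets have basepoints, which are preserved by the iterates, the charts and the model maps. There is a constant $C$ such that $\psi_U$ is a $(C,\lambda^n)$-quasisimilarity for all $n$ and all $U\in\UUU_n$. The model maps have degree at most $\#\NNN$, and the functions in {\rm [Round]} and {\rm [Diam]} may be taken linear.
\end{thm}

\pf Lemmas \ref{lemma:fiber} and \ref{lemma:connected} and Proposition \ref{prop:fbc} give [Irred], the topological conditions on $J$, and the fbc property.

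\head{The covers.} For each $\xi\in J$, carry out the construction of \S\ref{secn:local}, and choose a connected open set $U\ne J$ with $\xi\in U\subset B$. Let $\UUU_0$ be a finite subcover, without repetitions. Every iterate lies over a single element of $\UUU_0$. It therefore suffices to work over one $U\in\UUU_0$, with its data $\xi$, $K$, $m$ and $W$. By Proposition \ref{prop:components}, the elements of $\UUU_n$ over $U$ are the sets $U_v$, $v\in X^n$. The basepoint of $U_v$ is $\xi_v$, its only point in $f^{-n}(\xi)$.

\head{The charts.} For each subgroup $H\le K$ which is the stabilizer of some word, choose one such word $r(H)$. Let the model set $V_H$ be $U_{r(H)}$, rescaled to have diameter $1$. This is possible because $J$ is connected and is not a point, so that no point is open. For each element $U'$ of $\UUU_n$ over $U$, choose once and for all a word $v\in X^n$ with $U'=U_v$, and put
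\[ \psi_{U'}=\phi_{v,r(K_v)}|U_v\ :\ U'\longrightarrow V_{K_v}.\]
This map is onto and preserves basepoints. There are finitely many words $r(H)$, so by Theorem \ref{thm:local}(3) it is a $(C,\lambda^n)$-quasisimilarity with $C$ uniform. In particular
\begin{equation}
\label{eqn:diam}
\diam U_v\asymp\lambda^{-|v|},
\end{equation}
which gives [Expans].

\head{The models.} Let $f^k:\wtU\to U'$ be an iterate, and let $\tilde v$ and $v$ be the words chosen for $\wtU$ and $U'$. By Theorem \ref{thm:local}(1), $\tilde v=v^aw$ for some $a\in K$ and $w\in X^k$. By (\ref{eqn:equivariant}) and (\ref{eqn:list}), $f^k(\pi_{\tilde v}(p))=\pi_v(ap)$. Therefore $\psi_{U'}\circ f^k\circ\psi_{\wtU}^{-1}$ is the map
\[ \pi_{r(K_{\tilde v})}(p)\longmapsto\pi_{r(K_v)}(ap),\qquad p\in\pi_\emptyset^{-1}(U).\]
It is determined by two subgroups and one element of the finite group $K$. So the set $\MMM$ of maps that arise in this way is finite. By Proposition \ref{prop:components}, they are pointed fbc's of degree at most $\#K\le\#\NNN$. Thus $f$ is of metric finite type, and [Deg] holds.

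\head{Distortion.} By (\ref{eqn:diam}), the two ratios in [Diam] are comparable to the same power of $\lambda$. So [Diam] holds with a linear function.

For [Round], let $y\in U_v$ with $|v|=n$, and put $R=\dist(f^n(y),J\setminus U)\le\diam J$. The complement of $U_v$ is the union of $f^{-n}(J\setminus U)$ and the sets $U_w$ with $w\in X^n\setminus v^K$. The distance from $y$ to the first set is comparable to $\lambda^{-n}R$, by Lemma \ref{lemma:fiber}. The distance to the others is at least $A^{-1}\lambda^{-n-m}$, by Theorem \ref{thm:local}(1). Hence
\[ \dist(y,J\setminus U_v)\asymp\lambda^{-n}R,\qquad\text{while}\qquad \sup_{z\in U_v}|y-z|\asymp\diam U_v\asymp\lambda^{-n}.\]
It follows that $\Round(U_v,y)\asymp\max\{1,1/R\}$. The number $R$ does not change when $(U_v,y)$ is replaced by its image under an iterate. So [Round] holds with a linear function, and $f$ is cxc.
\qed

\end{document}
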